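\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\Hh}{\mathcal{H}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title[Exceptional parameters of piecewise contractions]{The exceptional parameters of piecewise contractions of the interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f:[0,1)\to\R$ have $n$ branches of class $C^1$, with derivatives in $[\alpha,\beta]\subset(-1,1)$. We prove that if $\beta-\alpha\le1$, then $f_\delta=f+\delta\ (\mathrm{mod}\ 1)$ is asymptotically periodic, with at most $n+1$ periodic orbits, for all $\delta$ outside a closed set of zero Hausdorff measure for the gauge $(\log\frac1r)^{-2}$. The exponent $2$ is optimal, and a Khinchin-type series decides which finer gauges can be used. The range of slopes is also optimal: if $\beta-\alpha>1$, asymptotic periodicity can fail on a whole interval of parameters.
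\end{abstract}

\maketitle

\section{Introduction}

Let $I=[0,1)$ and $-1<\alpha\le\beta<1$. We call $f:I\to\R$ an \emph{$n$-interval piecewise contraction with slopes in $[\alpha,\beta]$} if there are points $0=c_0<c_1<\cdots<c_n=1$ and \emph{branches} $\phi_i:[c_{i-1},c_i]\to\R$, whose difference quotients all lie in $[\alpha,\beta]$, such that $f=\phi_i$ on $[c_{i-1},c_i)$. When $\alpha=\beta=\lambda$, the map is \emph{piecewise $\lambda$-affine}. This article concerns the family
\begin{equation}\label{fdelta}
f_\delta=f+\delta\ (\mathrm{mod}\ 1),\qquad\delta\in\R .
\end{equation}
A map is \emph{asymptotically periodic} if the $\omega$-limit set of each point is a periodic orbit. The \emph{exceptional set} $E_f$ consists of the $\delta$ for which $f_\delta$ is not asymptotically periodic.

The case $f(x)=\lambda x$, $0<\lambda<1$, gives the contracted rotations. Here $E_f$ is uncountable and Lebesgue null (Y.~Bugeaud and J.-P.~Conze \cite{BC}), and it has Hausdorff dimension zero (M.~Laurent and A.~Nogueira \cite{LN}). S.~Janson and A.~\"Oberg \cite{JO} showed that the Hausdorff measure of $E_f\cap[0,1]$ is finite for the gauge $(\log\frac1r)^{-2}$ and positive for the gauge $(\log\frac1r)^{-1}$. These works rely on the rotation number, which is not available for general $f$.

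A.~Nogueira, B.~Pires and R.~A.~Rosales \cite{NPR} proved that if $f$ is piecewise $\lambda$-affine, then for almost every $\delta$ the map $f_\delta$ is asymptotically periodic and has at most $2n$ periodic orbits. The published version of their article has the bound $n+1$, and J.~P.~Gaiv\~ao and Nogueira \cite{GN} obtained the bound $n$ for increasing branches. Gaiv\~ao \cite{G} then proved that $E_f$ has Hausdorff dimension zero for every piecewise $\lambda$-affine $f$. Both \cite{NPR} and \cite{G} need a constant slope, in order to turn $\delta$ into a translation of the breakpoints. We determine how far this hypothesis can be relaxed and how large $E_f$ can be.

Call $\psi:[1,\infty)\to[1,\infty)$ \emph{admissible} if $\psi$ is nondecreasing, $\psi(t)/t^2$ is nonincreasing, and $\psi(t^2)\le D\psi(t)$ for some constant $D\ge 1$. Examples are $\psi(t)=(1+\log t)^a$ with $0\le a\le2$. Let $\Hh^\psi$ be the Hausdorff measure with gauge
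$$
h_\psi(r)=\frac{\psi(\log\frac1r)}{(\log\frac1r)^2},\qquad 0<r\le 1/e,\qquad h_\psi(0)=0.
$$
We say that $X\subset\R$ is \emph{thin} if both of the following hold:
\begin{itemize}
\item[(T1)] $\Hh^\psi(X)=0$ for every admissible $\psi$ with $\sum_{j\ge1}\frac1{j\psi(j)}=\infty$, in particular for $\psi=1$;
\item[(T2)] $X$ is a countable union of sets, each of which can be covered by $O(\log^2\frac1\varepsilon)$ intervals of length $\varepsilon$ as $\varepsilon\to0$.
\end{itemize}
Thin sets have zero Hausdorff dimension and zero packing dimension. Subsets and countable unions of thin sets are thin. We can now state the main result.

\begin{theorem}\label{A}
Let $f$ be an $n$-interval piecewise contraction with slopes in $[\alpha,\beta]$. Assume that $\beta-\alpha<1$, or that $\beta-\alpha=1$ and the branches are $C^1$. Then there is a closed thin set $B\subset\R$ such that, for every $\delta\notin B$, the map $f_\delta$ is asymptotically periodic and has at most $n+1$ periodic orbits (at most $n$ if $\alpha\ge0$).
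\end{theorem}

The hypothesis is satisfied by all piecewise $\lambda$-affine maps. It is also satisfied when all branches are nondecreasing contractions, when all are nonincreasing contractions, and when all have Lipschitz constant less than $\frac12$. The branches need not be injective. The range of slopes, the series in (T1) and the number of orbits are all optimal.

\begin{theorem}\label{Sharp}
\begin{itemize}
\item[(i)] If $\beta-\alpha>1$, there is a piecewise affine $f$ with slopes in $[\alpha,\beta]$ such that $E_f$ contains an interval.
\item[(ii)] If $f(x)=\lambda x$ with $0<\lambda<1$, then $\Hh^\psi(E_f)=\infty$ for every admissible $\psi$ with $\sum_{j\ge1}\frac1{j\psi(j)}<\infty$.
\item[(iii)] For every $n\ge1$ and $|\lambda|<1$, there is an $n$-interval piecewise $\lambda$-affine $f$ such that, for all small $\delta$, the map $f_\delta$ has at least $n+1$ periodic orbits if $\lambda<0$, and at least $n$ if $\lambda\ge0$.
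\end{itemize}
\end{theorem}

Thus $E_f$ is Lebesgue null for all piecewise $C^1$ maps with slopes in $[\alpha,\beta]$ if and only if $\beta-\alpha\le1$. Whatever the number of branches, $E_f$ is then null for every admissible gauge for which the exceptional set of the contracted rotations is null. For the latter set, the measure with gauge $(\log\frac1r)^{-s}$ is zero if $s\ge2$ and infinite if $0<s<2$, which closes the gap between the two bounds of \cite{JO}. We do not know whether the $C^1$ assumption is needed when $\beta-\alpha=1$.

Theorem \ref{A} follows from a statement about general families of maps of the circle $\T=\R/\mathbb Z$. Write $|x-y|$ for the distance in $\T$, and let $C\subset\T$ be the image of $\{c_0,\ldots,c_{n-1}\}$. Let $P$ be an open interval, let $0<\kappa<1$, and let $\phi_{i,\delta}:[c_{i-1},c_i]\to\R$, $\delta\in P$, satisfy
\begin{equation}\label{lip}
|\phi_{i,\delta}(x)-\phi_{i,\delta'}(x')|\le\kappa|x-x'|+|\delta-\delta'|,
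\end{equation}
where the distances are those of $\R$. Define $T_\delta:\T\to\T$ by $T_\delta=\phi_{i,\delta}\ (\mathrm{mod}\ 1)$ on $[c_{i-1},c_i)$. Each $c\in C$ carries two \emph{germs} $c^-$ and $c^+$, and $T_\delta(c^\pm)$ denotes the corresponding one-sided limit. For a germ $g$ and $m\ge1$, put
$$z_m(g,\delta)=T_\delta^{m-1}\big(T_\delta(g)\big).$$
We say that $\delta$ has a \emph{connection} if some $z_m(g,\delta)$ belongs to $C$.

The family is \emph{transversal at $\delta_0$} if there are $\theta>0$, $0<\eta<\frac14$ and $m_0\ge1$ with the following property. Let $J\subset P\cap(\delta_0-\eta,\delta_0+\eta)$ be an interval, $g$ a germ, $c\in C$ and $q\ge m_0$. If all $\delta\in J$ satisfy $z_m(g,\delta)\notin C$ for $1\le m<q$ and $|z_q(g,\delta)-c|<\eta$, then
\begin{equation}\label{trans}
|z_q(g,\delta)-z_q(g,\delta')|\ge\theta|\delta-\delta'|\quad\text{for all }\delta,\delta'\in J.
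\end{equation}

\begin{theorem}\label{main}
For every family $(T_\delta)_{\delta\in P}$ as above, there is a set $B$, closed in $P$, such that:
\begin{itemize}
\item[(i)] for $\delta\in P\setminus B$, the map $T_\delta$ is asymptotically periodic and has at most $n+1$ periodic orbits, all disjoint from $C$;
\item[(ii)] the set of $\delta\in B$ which have no connection and at which the family is transversal is thin.
\end{itemize}
\end{theorem}

This also applies to translations of the breakpoints, with no restriction on the slopes.

\begin{corollary}\label{slide}
Let $\phi_1,\ldots,\phi_n:\R\to\R$ be Lipschitz contractions and $x_1<\cdots<x_{n-1}$. Let $G_\delta:\R\to\R$ equal $\phi_i$ on $\R\cap[x_{i-1}+\delta,x_i+\delta)$, where $x_0=-\infty$ and $x_n=\infty$. Then the set of $\delta$ for which $G_\delta$ is not asymptotically periodic is thin.
\end{corollary}

This set was known to be Lebesgue null \cite{NPR}, and to have Hausdorff dimension zero when the $\phi_i$ are injective or have finitely many local extrema \cite{G}.

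Some ingredients come from earlier work. The criterion of Proposition \ref{ap} is essentially that of E.~Catsigeras, P.~Guiraud, A.~Meyroneinc and E.~Ugalde \cite{CGMU}. Discarding the connections and working locally in $\delta$ follows \cite{GN,G}, and a related transversality hypothesis appears in \cite{GP}. Our count of periodic orbits adapts arguments of \cite{NPR,GN}. The proofs in \cite{G,GP} rest on the subexponential growth of the number of itineraries, whereas ours rests on the return times of the breakpoints. We show that sums of these times grow at least as fast as the denominators in the Farey tree, which governs the contracted rotations \cite{BC,LN}.

Section \ref{spast} introduces the set $B$. Sections \ref{ssplit} and \ref{sfarey} estimate its size, and Section \ref{scount} counts the periodic orbits. Theorems \ref{main}, \ref{A} and \ref{Sharp} are proved in Sections \ref{smain}, \ref{sA} and \ref{ssharp}, respectively.

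\section{Backward orbits and asymptotic periodicity}\label{spast}

Until the end of Section \ref{scount}, we fix a family $(T_\delta)_{\delta\in P}$ satisfying \eqref{lip}. Then
\begin{equation}\label{basic}
|T_\delta(x)-T_{\delta'}(x')|\le\kappa|x-x'|+|\delta-\delta'|\quad\text{whenever }|x-x'|<\dist(x,C).
\end{equation}
Put $F_\delta(x)=\{T_\delta(x)\}$ for $x\notin C$, and $F_\delta(c)=\{T_\delta(c^-),T_\delta(c^+)\}$ for $c\in C$. The set $\{(\delta,x,y):y\in F_\delta(x)\}$ is closed in $P\times\T^2$.

\begin{definition}
A \emph{$\delta$-past} of $x\in\T$ is a sequence $(y_m)_{m\ge0}$ with $y_0=x$ and $y_m\in F_\delta(y_{m+1})$ for all $m$. We set
$$K(\delta)=\{c\in C: c\text{ has a $\delta$-past}\},\qquad B=\{\delta\in P:K(\delta)\neq\emptyset\}.$$
\end{definition}

By a diagonal argument, any sequence of backward orbits of $F_{\delta_j}$, with $\delta_j\to\delta$ and with lengths infinite or tending to infinity, has a subsequence converging termwise to a $\delta$-past. Hence the set of pairs $(\delta,x)$ such that $x$ has a $\delta$-past is closed, and $B$ is closed in $P$. For the same reason, the points with a $\delta$-past form the intersection of the decreasing compact sets $A_N=F_\delta^N(\T)$.

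\begin{proposition}\label{ap}
If $\delta\notin B$, then the orbit of each $x\in\T$ under $T_\delta$ converges to a periodic orbit $\gamma(x)$ disjoint from $C$. There are finitely many periodic orbits, and there is $N$ such that $\gamma(\cdot)$ is constant near each point of $A_N$.
\end{proposition}
\begin{proof}
Write $T=T_\delta$. Choose $N$ and $0<\xi<\frac14$ with $\dist(A_N,C)>\xi$. Since $T(A_N)\subset A_N$, it follows from \eqref{basic} that each $T^p$ is $\kappa^p$-Lipschitz on the closed ball of radius $\xi$ about any point of $A_N$. Given $x$, choose $m\ge N$ and $p\ge1$ with $|T^{m+p}(x)-T^m(x)|\le(1-\kappa)\xi$. Then $T^p$ contracts the ball about $T^m(x)$ into itself, so the orbit of $x$ converges to a periodic orbit. The function $\gamma(\cdot)$ is constant on each of these balls. Every periodic orbit lies in $A_N$, so distinct periodic orbits are at least $\xi$ apart.
\end{proof}

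The next lemma says that a past of a breakpoint is shadowed by the orbit of a germ.

\begin{lemma}\label{shadow}
Let $(y_m)$ be a $\delta$-past of $c\in C$ and let $\rho>0$. There is a least $\tau\ge1$ with $\dist(y_\tau,C)\le\rho$. Moreover, there is a germ $g$, at a point of $C$ within $\rho$ of $y_\tau$, such that
\begin{equation}\label{sh}
|z_m(g,\delta)-y_{\tau-m}|\le\kappa^m\rho\quad\text{for }1\le m\le\tau.
\end{equation}
\end{lemma}
\begin{proof}
Suppose that $\dist(y_m,C)>\rho$ for all $m\ge1$, and choose $1\le i<j$ with $|y_i-y_j|\le\rho$. Applying \eqref{basic} $i$ times gives $|c-y_{j-i}|\le\rho$, a contradiction. So $\tau$ exists.

Let $c'$ be a point of $C$ nearest to $y_\tau$. If $y_\tau\ne c'$, let $g$ be the germ at $c'$ on the side of $y_\tau$. If $y_\tau=c'$, let $g$ be a germ at $c'$ with $T_\delta(g)=y_{\tau-1}$. In both cases \eqref{sh} holds for $m=1$. It extends to all $m\le\tau$ by \eqref{basic}, because $y_1,\ldots,y_{\tau-1}$ are at distance more than $\rho$ from $C$.
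\end{proof}

\section{Splitting the set of parameters}\label{ssplit}

In this section $\delta_0\in B$ has no connection, and the family is transversal at $\delta_0$ with constants $\theta,\eta,m_0$. Let $K=K(\delta_0)$ and $k=\#K$, and let $\G$ be the set of the $2k$ germs at points of $K$. Put $M=1/(1-\kappa)$ and $R=4M^2$, and choose $m_1\ge m_0$ such that
\begin{equation}\label{m1}
R\kappa^{m_1}\le M\qquad\text{and}\qquad\kappa^{m_1/2}\le\min\Big\{\frac13,\frac{\theta}{2R}\Big\}.
\end{equation}
Next choose $\rho_0\in(0,\eta)$ and a compact interval $U\subset P\cap(\delta_0-\eta,\delta_0+\eta)$, with $\delta_0$ in its interior, so small that:
\begin{itemize}
\item[(a)] distinct points of $C$ are more than $\rho_0$ apart;
\item[(b)] for $\delta\in U$, no point within $\rho_0$ of $C\setminus K$ has a $\delta$-past;
\item[(c)] $\dist(z_m(g,\delta),C)>\rho_0$ for all $\delta\in U$, all germs $g$ and $1\le m<m_1$;
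\item[(d)] $R|U|\le\rho_0$ and $|U|\le\kappa$.
\end{itemize}
Condition (b) can be met because having a past is a closed condition, and (c) because $\delta_0$ has no connection. By (b), we have $K(\delta)\subset K$ on $U$. Therefore
\begin{equation}\label{X}
X=\{\delta\in U:K(\delta)=K\}
\end{equation}
is compact. For each $\delta\in X$ and $c\in K$, we fix one $\delta$-past of $c$ once and for all.

Let $Y\subset X$ be compact with at least two points. Write $e_0=\min Y$, $e_1=\max Y$, $J=[e_0,e_1]$ and $\ell=e_1-e_0$. For $\delta\in Y$ and $c\in K$, apply Lemma \ref{shadow} with $\rho=R\ell$ to the fixed past of $c$. Denote the resulting time and germ by $\tau_Y(c,\delta)$ and $g_Y(c,\delta)$. Every point of a past has a past, so $g_Y(c,\delta)\in\G$ by (b) and (d).

We also need a forward return time which does not depend on $\delta$. For $g\in\G$, let $r(g)$ be the least $m\ge1$ such that $z_m(g,e_0)$ is within $2M\ell$ of a point of $C$, and call this point $t(g)$. It is unique by (a) and (d). If there is no such $m$, put $r(g)=\infty$. Since $\kappa M+1=M$, induction with \eqref{basic} gives $|z_m(g,\delta)-z_m(g,e_0)|\le M\ell$ for $\delta\in J$ and $m\le r(g)$. Thus, for all $\delta\in J$,
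\begin{equation}\label{far}
\dist(z_m(g,\delta),C)>M\ell\quad\text{for }1\le m<r(g),
\end{equation}
and, if $r(g)$ is finite,
\begin{equation}\label{near}
|z_{r(g)}(g,\delta)-t(g)|\le3M\ell.
\end{equation}
We say that $g$ \emph{lands at} $\delta\in J$ if $m_1\le r(g)<\infty$ and $|z_{r(g)}(g,\delta)-t(g)|\le R\kappa^{r(g)}\ell$.

\begin{lemma}\label{land}
If $g$ lands at $\delta$ and at $\delta'$, then $|\delta-\delta'|\le\kappa^{r(g)/2}\ell\le\ell/3$.
\end{lemma}
\begin{proof}
By \eqref{far}, \eqref{near} and (d), inequality \eqref{trans} applies on $J$ with $q=r(g)$. Hence $\theta|\delta-\delta'|\le2R\kappa^{r(g)}\ell$, and we conclude by \eqref{m1}.
\end{proof}

\begin{lemma}\label{enter}
Let $\delta\in Y$, $c\in K$ and $g=g_Y(c,\delta)$. Then $r(g)=\tau_Y(c,\delta)$, $t(g)=c$, and $g$ lands at $\delta$.
\end{lemma}
\begin{proof}
Write $\tau=\tau_Y(c,\delta)$. By \eqref{sh}, we have $|z_\tau(g,\delta)-c|\le R\kappa^\tau\ell\le\rho_0$, so $\tau\ge m_1$ by (c). This distance is then at most $M\ell$, so $r(g)\le\tau$ by \eqref{far}. For $1\le m<\tau$, inequality \eqref{sh} gives
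$$\dist(z_m(g,\delta),C)>R\ell-\kappa R\ell=4M\ell,$$
so $r(g)\ne m$ by \eqref{near}. Thus $r(g)=\tau$. Finally $|t(g)-c|\le4M\ell\le\rho_0$, so $t(g)=c$ by (a).
\end{proof}

For $i\in\{0,1\}$, define
$$
Y_i=\{\delta\in Y:|\delta-e_i|\le\ell/3\},\qquad \G_i=\{g_Y(c,e_i):c\in K\},
$$
$$
S_i(Y)=\sum_{c\in K}\tau_Y(c,e_i)=\sum_{g\in\G_i}r(g).
$$
The two endpoints of $Y$ already use all the available germs, and this forces $Y$ to split into just two pieces.

\begin{lemma}\label{split}
We have the disjoint unions $\G=\G_0\cup\G_1$ and $Y=Y_0\cup Y_1$. If $\delta\in Y_i$, then $\tau_Y(c,\delta)=\tau_Y(c,e_i)$ for all $c\in K$. Moreover,
$$\diam Y_i\le\kappa^{S_i(Y)/(2k)}\diam Y.$$
\end{lemma}
\begin{proof}
By Lemma \ref{enter}, $t$ maps $\G_i$ bijectively onto $K$, and the germs in $\G_i$ land at $e_i$. By Lemma \ref{land}, $\G_0$ and $\G_1$ are disjoint. Since $\#\G=2k$, their union is $\G$.

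Let $\delta\in Y$, $c\in K$ and $g=g_Y(c,\delta)$. As $g\in\G$ and $t(g)=c$, we have $g=g_Y(c,e_i)$ for some $i$. Then $\tau_Y(c,\delta)=r(g)=\tau_Y(c,e_i)$. The germ $g$ lands at both $\delta$ and $e_i$, so $|\delta-e_i|\le\kappa^{r(g)/2}\ell$ and $\delta\in Y_i$. Since $Y_0\cap Y_1=\emptyset$, the index $i$ does not depend on $c$. Choosing $c$ with $\tau_Y(c,e_i)\ge S_i(Y)/k$ gives the bound on the diameter.
\end{proof}

\begin{lemma}\label{mediant}
If $Y'=Y_i$ has at least two points, then
$$
\min\{S_0(Y'),S_1(Y')\}\ge S_i(Y)\quad\text{and}\quad S_0(Y')+S_1(Y')\ge2S_i(Y)+S_{1-i}(Y).
$$
\end{lemma}
\begin{proof}
The symbols $\ell$, $e_j$, $r$, $t$, $\G_j$ and the notion of landing refer to $Y$. Let $c\in K$, let $\delta$ be $\min Y'$ or $\max Y'$, and let $(y_m)$ be the fixed $\delta$-past of $c$. Put
$$\tau=\tau_Y(c,\delta)=\tau_Y(c,e_i),\qquad\tau'=\tau_{Y'}(c,\delta),\qquad g=g_{Y'}(c,\delta).$$
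Since $\diam Y'\le\ell$, we have $\tau'\ge\tau\ge m_1$. Summing over $c$ gives the first inequality.

By Lemma \ref{split} applied to $Y'$, the germ $g$ runs through $\G$ exactly once as $(c,\delta)$ runs through its $2k$ values. So the second inequality follows if we show that
$$\tau'\ge\tau+r(g)\quad\text{whenever }g\in\G_{1-i}.$$
Let $g\in\G_{1-i}$ and $r=r(g)$, so that $r\ge m_1$. By \eqref{sh},
$$|z_m(g,\delta)-y_{\tau'-m}|\le R\kappa^m\ell\quad\text{for }1\le m\le\tau'.$$
In particular $|z_{\tau'}(g,\delta)-c|\le M\ell$, so $r\le\tau'$ by \eqref{far}. If $r=\tau'$, then $t(g)=c$ by \eqref{near} and (a), and $g$ lands at $\delta$. But $g$ also lands at $e_{1-i}$, and $|\delta-e_{1-i}|\ge2\ell/3$, which contradicts Lemma \ref{land}. Hence $r<\tau'$. By \eqref{near},
$$\dist(y_{\tau'-r},C)\le3M\ell+R\kappa^r\ell\le4M\ell\le R\ell.$$
The minimality of $\tau$ now gives $\tau'-r\ge\tau$.
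\end{proof}

\section{Farey schemes}\label{sfarey}

In this section we show that the set $X$ of \eqref{X} is thin, using only Lemmas \ref{split} and \ref{mediant}.

\begin{definition}
A \emph{Farey scheme} for a set $X\subset\R$ consists of a number $\sigma>0$ and, for each finite word $w$ on the alphabet $\{0,1\}$, a set $X_w$ and positive integers $a_0(w),a_1(w)$. Writing $s(w)=a_0(w)+a_1(w)$, we require:
\begin{itemize}
\item[(F1)] $X_\emptyset=X$, $a_0(\emptyset)=a_1(\emptyset)=1$ and $X_w\subset X_{w0}\cup X_{w1}$;
\item[(F2)] $s(wi)=s(w)+a_i(w)$ and $\min\{a_0(wi),a_1(wi)\}\ge a_i(w)$ for $i=0,1$;
\item[(F3)] $\diam X_w\le e^{-\sigma s(w)}$.
\end{itemize}
\end{definition}

\begin{lemma}\label{scheme}
The set $X$ of \eqref{X} has a Farey scheme.
\end{lemma}
\begin{proof}
Let $\sigma=\frac1{2k}\log\frac1\kappa$. By (d), (F3) holds for the empty word. We proceed recursively, ensuring that $X_w$ is compact and that $a_j(w)\le S_j(X_w)$ for $j=0,1$ whenever $X_w$ has at least two points.

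If $X_w$ has at most one point, put $X_{wi}=X_w$. Otherwise put $X_{wi}=(X_w)_i$, so that Lemma \ref{split} gives $\diam X_{wi}\le e^{-\sigma(s(w)+a_i(w))}$. If $X_{wi}$ has at most one point, give it the integers $a_i(w)$ and $s(w)$. Otherwise, by Lemma \ref{mediant},
$$a_i(w)\le S_j(X_{wi})\quad(j=0,1),\qquad 2a_i(w)\le s(w)+a_i(w)\le S_0(X_{wi})+S_1(X_{wi}).$$
So we can choose integers $a_j(wi)\in[a_i(w),S_j(X_{wi})]$, $j=0,1$, with sum $s(w)+a_i(w)$.
\end{proof}

From now on we consider an arbitrary Farey scheme, and we put
$$\mu(w)=\frac1{a_0(w)a_1(w)}\ge\frac4{s(w)^2}.$$
Two numbers which are at least $a$ and have sum $s+a$ have product at least $as$. So (F2) gives
\begin{equation}\label{mass}
\mu(wi)\le\frac1{a_i(w)s(w)},\qquad\text{hence}\qquad\mu(w0)+\mu(w1)\le\mu(w).
\end{equation}
A \emph{cut below $w$} is a finite set of words beginning with $w$ which contains exactly one prefix of each infinite word beginning with $w$. For $N\ge3$, let $W_N$ be the set of words with $s(w)\ge N$ whose proper prefixes all have $s<N$. It is a cut below the empty word, and
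\begin{equation}\label{cut}
X\subset\bigcup_{w\in W_N}X_w,\qquad\sum_{w\in W_N}\mu(w)\le1,\qquad N\le s(w)\le2N\ \text{ for }w\in W_N.
\end{equation}

The next lemma follows a path which always keeps the smaller integer. Given $w$, put $w_0=w$. Let $p_j\le q_j$ be the two integers of $w_j$ and $s_j=p_j+q_j$. Choose $i$ with $a_i(w_j)=p_j$, let $w_{j+1}=w_ji$, and let $w_j'$ be the other one-letter extension of $w_j$. By (F2) and \eqref{mass},
\begin{equation}\label{spine}
s_{j+1}=s_j+p_j,\qquad p_{j+1}\ge p_j,\qquad s_j<s(w'_j)\le2s_j,\qquad\mu(w_j')\le\frac1{q_js_j}.
\end{equation}

\begin{lemma}\label{sums}
For every $d\ge1$,
$$
\sum_{j<d}\frac1{q_js_j}\le\mu(w)\Big(1-\frac{s_0}{12s_d}\Big)\qquad\text{and}\qquad\sum_{j<d}\frac{\log(2s_j/s_0)}{q_js_j}\le8\mu(w).
$$
\end{lemma}
\begin{proof}
Put $Q_j=\frac1{p_jq_j}-\frac1{6p_js_d}$ for $j\le d$. Fix $j<d$, and write $p=p_j$, $p'=p_{j+1}$ and $u=s_{j+1}$. Since $\frac1{p_jq_j}-\frac1{q_js_j}=\frac1{p(u-p)}$, we have
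$$
Q_j-\frac1{q_js_j}-Q_{j+1}=\frac{p'-p}{pp'}\left(\frac{u-p-p'}{(u-p)(u-p')}-\frac1{6s_d}\right).
$$
This is nonnegative, because $p\le u/3$, $p\le p'\le u/2$ and $u\le s_d$. As $Q_d\ge0$, the first sum is at most $Q_0=\mu(w)(1-q_0/(6s_d))$, and $q_0\ge s_0/2$.

For the second sum, use $\log y\le\sqrt y$, $q_j\ge s_j/2$, $s_j\ge s_0+jp_0$ and $p_0\le s_0/2$. They bound it by
$$
\frac{2\sqrt2}{\sqrt{s_0}}\sum_{j\ge0}(s_0+jp_0)^{-3/2}\le2\sqrt2\Big(\frac1{s_0^2}+\frac2{p_0s_0}\Big)\le\frac8{p_0s_0}\le8\mu(w).\qedhere
$$
\end{proof}

\begin{theorem}\label{thin}
Every set with a Farey scheme is thin.
\end{theorem}
\begin{proof}
Each $w\in W_N$ has $\mu(w)\ge N^{-2}$. By \eqref{cut}, $X$ is covered by at most $N^2$ sets of diameter at most $e^{-\sigma N}$. This proves (T2).

To prove (T1), let $\psi$ be admissible with constant $D$ and with divergent series, so that $\int^\infty\frac{dy}{y\psi(y)}=\infty$. The inequality $\psi(t^2)\le D\psi(t)$ bounds $\psi$ by a power of $\log t$ for large $t$, so $\psi(t)=o(t)$. Define
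$$\Gamma(w)=\inf\Big\{\sum_{v\in W}\frac{\psi(s(v))}{s(v)^2}:W\text{ is a cut below }w\Big\}.$$
Put $H=9D$ and $\varepsilon=1/(576H)$. Fix $0<\zeta<1$, and take $N\ge3$ so large that $H\psi(t)/\zeta\le t$ for $t\ge N$. By divergence, there is $Z>N$ such that the function
$$A(t)=\varepsilon\int_t^Z\frac{dy}{y\psi(y)}$$
satisfies $A(N)=1/\zeta$. Let $V(t)=\min\{\psi(t),1/A(t)\}$ for $N\le t<Z$, and $V(t)=\psi(t)$ for $t\ge Z$. We claim that
\begin{equation}\label{claim}
\Gamma(w)\le V(s(w))\,\mu(w)\quad\text{whenever }s(w)\ge N.
\end{equation}

We argue by downward induction on $s=s(w)$. If $V(s)=\psi(s)$, which holds for all $s\ge Z$, the cut $\{w\}$ proves \eqref{claim}. Otherwise $V(s)=1/A(s)$, and $b=\psi(s)/V(s)$ satisfies $1<b\le\psi(s)/\zeta$. Put $x=Hb$, so that $1<x\le s$. For $s\le t\le2xs$, the monotonicity of $\psi$ gives
$$A(t)\ge A(s)\Big(1-\frac\varepsilon b\log\frac ts\Big),\qquad\text{where}\quad\frac\varepsilon b\log\frac ts\le2\varepsilon H\le\frac12.$$
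Hence $t<Z$, and
\begin{equation}\label{slow}
V(t)\le V(s)\Big(1+\frac{2\varepsilon}b\log\frac ts\Big).
\end{equation}
Follow the path $(w_j)$ from $w$, and let $d\ge1$ be the first index with $s_d\ge xs$. Then $s_d\le\frac32xs$. Cuts below $w_0',\ldots,w_{d-1}'$, together with the word $w_d$, form a cut below $w$. By the induction hypothesis, \eqref{spine}, \eqref{slow} and Lemma \ref{sums},
$$
\Gamma(w)\le\sum_{j<d}\Gamma(w_j')+\frac{\psi(s_d)}{s_d^2}\le V(s)\mu(w)\Big(1-\frac1{18x}+\frac{16\varepsilon}b\Big)+\frac{\psi(s_d)}{s_d^2}.
$$
Here $16\varepsilon/b=1/(36x)$. Since $x\le s$, admissibility gives
$$
\frac{\psi(s_d)}{s_d^2}\le\frac{\psi(xs)}{(xs)^2}\le\frac{DbV(s)}{x^2s^2}\le\frac{D}{4Hx}V(s)\mu(w)=\frac{V(s)\mu(w)}{36x}.
$$
This proves \eqref{claim}.

For $N\le t\le2N$, we have $A(t)\ge1/\zeta-\varepsilon\log2\ge1/(2\zeta)$, so $V(t)\le2\zeta$. By \eqref{cut} and \eqref{claim}, $\sum_{w\in W_N}\Gamma(w)\le2\zeta$. So $X$ is covered by sets $X_v$ with $s(v)\ge N$ and $\sum\psi(s(v))/s(v)^2\le3\zeta$. For large $N$, (F3) gives $h_\psi(\diam X_v)\le D\sigma^{-2}\psi(s(v))/s(v)^2$. Letting $N\to\infty$ and then $\zeta\to0$, we obtain $\Hh^\psi(X)=0$.
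\end{proof}

\section{An upper bound for the number of periodic orbits}\label{scount}

\begin{proposition}\label{count}
If $\delta\notin B$, then $T_\delta$ has at most $n+1$ periodic orbits. If, in addition, $\delta$ has no connection and all $\phi_{i,\delta}$ are nondecreasing, then $T_\delta$ has at most $n$ periodic orbits.
\end{proposition}
\begin{proof}
Write $T=T_\delta$, and let $\gamma(\cdot)$ and $N$ be as in Proposition \ref{ap}. Consider the graph whose vertices are the periodic orbits, with one edge joining $\gamma(T(c^-))$ to $\gamma(T(c^+))$ for each $c\in C$. Let $\chi(x)$ be the connected component of $\gamma(x)$ in this graph. Then $\chi\circ T=\chi$, and $\chi$ is constant near each point of $A_N$.

Suppose that $\chi$ is constant near each point of $A_{j+1}$, and let $x\in A_j$. If $x\notin C$, then $\chi$ is constant near $x$ by the continuity of $T$ at $x$. If $x\in C$, then $\chi$ equals $\chi(T(x^-))$ just to the left of $x$, and it equals $\chi(T(x^+))$ at $x$ and just to the right of $x$. These two values agree by construction. By downward induction, $\chi$ is locally constant on $A_0=\T$, hence constant. So the graph is connected. Having $n$ edges, it has at most $n+1$ vertices.

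Now make the additional assumptions, and suppose that there are at least two periodic orbits. Note that $\gamma(\cdot)$ is constant near every point whose orbit avoids $C$, in particular near each $T(c^\pm)$. Let $\gamma_0$ be a periodic orbit, and let $y$ be the right endpoint of a component of the interior of its basin. Then $\gamma(\cdot)$ is not constant near $y$, so the orbit of $y$ has a first visit $c=T^m(y)$ to $C$. Near $y$, the map $T^m$ is continuous and nondecreasing. If it were constant just to the left of $y$, then $\gamma(\cdot)$ would equal $\gamma(T(c^+))$ on a whole neighborhood of $y$. So $T^m$ sends the points just to the left of $y$ strictly to the left of $c$, and $\gamma_0=\gamma(T(c^-))$. Hence there are at most $\#C=n$ periodic orbits.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{smain}

\begin{proof}[Proof of Theorem \ref{main}]
Item (i) follows from Propositions \ref{ap} and \ref{count}. For a nonempty $K\subset C$, let $B_K$ be the set of parameters $\delta_0$ as in (ii) with $K(\delta_0)=K$. By Lemma \ref{scheme} and Theorem \ref{thin}, each $\delta_0\in B_K$ has a neighborhood $U$ such that $B_K\cap U$ is thin. Countably many of these neighborhoods cover $B_K$, and there are finitely many sets $K$. This proves (ii).
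\end{proof}

In applications we discard the connections by means of the following lemma. Let $O(g,q)$ be the set of $\delta\in P$ such that $z_m(g,\delta)\notin C$ for $1\le m<q$. It is open, and $z_q(g,\cdot)$ is continuous on it.

\begin{lemma}\label{conn}
If $z_q(g,\cdot)$ is locally injective on $O(g,q)$ for all $g$ and $q$, then only countably many parameters have a connection.
\end{lemma}
\begin{proof}
Each such parameter lies in one of the sets $\{\delta\in O(g,q):z_q(g,\delta)\in C\}$, and these sets are discrete.
\end{proof}

\begin{proof}[Proof of Corollary \ref{slide}]
It suffices to let $\delta$ range over a bounded open interval $P$. Let $\kappa\in(0,1)$ be a common Lipschitz constant. A translation conjugates $G_\delta$ to the map with breakpoints $x_i$ and branches $x\mapsto\phi_i(x+\delta)-\delta$. Take $L\ge1$ so large that $(-L,L)$ contains $x_1,\ldots,x_{n-1}$ and that all these branches, for $\delta\in P$, send $[-L,L]$ into one compact subset of $(-L,L)$, which every orbit enters. Gluing $-L$ to $L$ and dividing lengths by $2L$ gives a family of circle maps satisfying \eqref{lip}.

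On an interval contained in $O(g,q)$, the point $z_q(g,\delta)$ is given, before rescaling, by $\Phi(x+\delta)-\delta$, where $x$ is fixed and $\Phi$ is a composition of $q$ maps $\phi_i$. The difference quotients of this function of $\delta$ are at most $-(1-\kappa)$. So the family is transversal everywhere and Lemma \ref{conn} applies. The result follows from Theorem \ref{main}.
\end{proof}

\section{Proof of Theorem \ref{A}}\label{sA}

Let $f$ be as in Theorem \ref{A}. If $\beta-\alpha=1$, then $\alpha<0<\beta$. If $\beta-\alpha<1$, we may enlarge $[\alpha,\beta]$ so that $\alpha<0<\beta$ and still $\beta-\alpha<1$. Take $P=\R$, $\kappa=\max\{-\alpha,\beta\}$ and $\phi_{i,\delta}=\phi_i+\delta$. Then $T_\delta$ is $f_\delta$, once $I$ is identified with $\T$.

\begin{lemma}\label{speed}
On every interval contained in $O(g,q)$, the difference quotients $\Delta_q$ of a continuous lift of $z_q(g,\cdot)$ satisfy
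$$1+\frac{\alpha}{1-\beta}<\Delta_q<\frac1{1-\beta}.$$
In particular, $\Delta_q>0$.
\end{lemma}
\begin{proof}
Fix two parameters in the interval. For $m<q$, the point $z_m(g,\cdot)$ stays in one component of $\T\setminus C$. Hence $\Delta_1=1$ and $\Delta_{m+1}=1+\lambda_m\Delta_m$ for some $\lambda_m\in[\alpha,\beta]$. If $0<\Delta_m<1/(1-\beta)$, then $\Delta_{m+1}$ satisfies the stated bounds. Since $1+\alpha/(1-\beta)\ge0$, the lemma follows by induction.
\end{proof}

\begin{lemma}\label{istrans}
The family is transversal at every $\delta_0$ which has no connection.
\end{lemma}
\begin{proof}
If $\beta-\alpha<1$, Lemma \ref{speed} gives \eqref{trans} with $\theta=1+\alpha/(1-\beta)>0$. Suppose now that $\alpha=\beta-1$, that the branches are $C^1$, and that transversality fails at $\delta_0$. By the mean value theorem, there are germs $g_j$, integers $q_j\to\infty$ and parameters $\delta_j\in O(g_j,q_j)$ such that
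$$\delta_j\to\delta_0,\qquad\dist\big(z_{q_j}(g_j,\delta_j),C\big)\to0,\qquad\partial_\delta z_{q_j}(g_j,\delta_j)\to0.$$
Passing to a subsequence, we may assume that, for each $m\ge0$,
$$z_{q_j-m}(g_j,\delta_j)\to y_m\qquad\text{and}\qquad\partial_\delta z_{q_j-m}(g_j,\delta_j)\to D_m\in\Big[0,\frac1{1-\beta}\Big].$$
Then $(y_m)$ is a $\delta_0$-past of a point of $C$. Since $\delta_0$ has no connection, $y_m\notin C$ for $m\ge1$. Thus $f'$ is continuous at these points, and
$$D_0=0,\qquad D_m=1+f'(y_{m+1})D_{m+1}.$$
The equality $D_0=0$ forces $f'(y_1)=\alpha$ and $D_1=1/(1-\beta)$. In turn, $D_m=1/(1-\beta)$ forces $f'(y_{m+1})=\beta$ and $D_{m+1}=1/(1-\beta)$. So $f'(y_m)=\beta$ for all $m\ge2$.

Apply Lemma \ref{shadow} to $(y_m)$ with radii $\rho_i\to0$. The times $\tau_i$ tend to infinity. After passing to a subsequence, we may assume that $2\le\tau_1<\tau_2<\cdots$ and that the germ is always the same germ $g$. By \eqref{sh}, the point $z_{\tau_i-1}(g,\delta_0)$ is within $\rho_i$ of $y_1$ and within $\rho_{i+1}$ of $y_{\tau_{i+1}-\tau_i+1}$. So $y_1$ is a limit of points $y_m$ with $m\ge2$. This contradicts the continuity of $f'$ at $y_1$.
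\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Lemmas \ref{speed} and \ref{conn}, only countably many parameters have a connection. By Lemma \ref{istrans} and Theorem \ref{main}, the closed set $B$ is thin, and for $\delta\notin B$ every orbit of $T_\delta$ converges to one of at most $n+1$ periodic orbits. These avoid $0\in C$, so the convergence also holds in $I$.

Suppose finally that the branches are nondecreasing, and let $\delta\notin B$. The periodic orbits of $T_\delta$ are contracting and disjoint from $C$, so by \eqref{basic} they persist, and remain distinct, for all nearby parameters. Some of these parameters lie outside $B$ and have no connection. Proposition \ref{count} then gives the bound $n$.
\end{proof}

\section{Proof of Theorem \ref{Sharp}}\label{ssharp}

We use the classical parameters of the contracted rotations with irrational rotation number (see \cite{BC,LN}). For $0<\lambda<1$ and an irrational $\rho\in(0,1)$, put
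$$\delta(\rho)=(1-\lambda)^2\sum_{j\ge1}\lambda^{j-1}\lceil j\rho\rceil .$$

\begin{lemma}\label{rot}
The $\omega$-limit set of $0$ under $G(x)=\lambda x+\delta(\rho)\ (\mathrm{mod}\ 1)$ is infinite. If a fraction with denominator at most $Q$ lies between the irrationals $\rho<\rho'$, then $\delta(\rho')-\delta(\rho)\ge(1-\lambda)^2\lambda^{Q-1}$.
\end{lemma}
\begin{proof}
The function $\varphi(y)=(1-\lambda)\sum_{j\ge1}\lambda^{j-1}(\lfloor y-j\rho\rfloor+\lceil j\rho\rceil)$ is strictly increasing, because $(j\rho)$ is dense modulo $1$. It satisfies $\varphi(0)=0$, $\varphi(y+1)=\varphi(y)+1$ and
$$\varphi(y+\rho)=\lambda\varphi(y)+\delta(\rho)+(1-\lambda)\lfloor y\rfloor.$$
Hence $G^j(0)=\varphi(j\rho-\lfloor j\rho\rfloor)$, and the $\omega$-limit set of $0$ contains $\varphi(y)$ for every continuity point $y\in(0,1)$ of $\varphi$. For the second claim, each $\lceil j\rho\rceil$ is nondecreasing in $\rho$, and $\lceil q\rho\rceil<\lceil q\rho'\rceil$ if $\rho<a/q<\rho'$.
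\end{proof}

\begin{proof}[Proof of Theorem \ref{Sharp}]
(i) We build a return map which does not depend on $\delta$. The hypothesis gives $\alpha<0<\beta$ and $|\alpha|/(1-\beta)>1$. Choose $r$ such that $S=1+\beta+\cdots+\beta^{r-1}$ satisfies $|\alpha|S>1$, and put $\nu=-1/S\in(\alpha,0)$. Let $G$ be the map of Lemma \ref{rot} for $\lambda=\nu^2\beta^{r-1}$ and some irrational $\rho$. Put $x_j=(j+1)/(r+2)$ for $0\le j\le r$, and let $N_1,\ldots,N_r$ be the intervals of the form $[a,b)$ and length $1/(2r+4)$ centered at $x_1,\ldots,x_r$. For small $\varepsilon>0$, define
\begin{align*}
f(x_0+\varepsilon t)&=x_1+u(t),\quad\text{where } u(t)=\frac{\varepsilon\,G(t)}{\nu\beta^{r-1}},&&t\in[0,1),\\
f(x)&=x_{j+1}+\beta(x-x_j),&&x\in N_j,\ 1\le j<r,\\
f(x)&=x_0+\nu(x-x_r),&&x\in N_r,
\end{align*}
and $f(x)=\beta x$ elsewhere. This map is piecewise affine with slopes $\nu$ and $\beta$. If $\varepsilon$ and $|\delta|$ are small, then for $1\le j\le r$ and $t\in[0,1)$,
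$$f_\delta^j(x_0+\varepsilon t)=x_j+\beta^{j-1}u(t)+(1+\beta+\cdots+\beta^{j-1})\delta\in N_j.$$
Therefore
$$f_\delta^{r+1}(x_0+\varepsilon t)=x_0+\varepsilon G(t)+(\nu S+1)\delta=x_0+\varepsilon G(t).$$
By Lemma \ref{rot}, the $\omega$-limit set of $x_0$ is infinite for all $\delta$ near $0$.

(ii) By Lemma \ref{rot}, $E_f$ contains every $\delta(\rho)$. Fix $L\ge1$. Since $\sum1/(q\psi(q))<\infty$, the Borel--Cantelli lemma shows that almost every $\rho\in(0,1)$ satisfies
\begin{equation}\label{dioph}
\Big|\rho-\frac aq\Big|\ge\frac L{q^2\psi(q)}
\end{equation}
for all but finitely many fractions $a/q$. Such an irrational $\rho$ lies between two consecutive fractions of the Farey sequence of order $Q$. Let $q\le q'$ be their denominators, which tend to infinity with $Q$. The interval between these fractions has length $1/(qq')$, and $Q/2\le q'\le Q$. For large $Q$, inequality \eqref{dioph} gives $1/q\le\psi(Q)/(Lq')$, so the length is at most $4\psi(Q)/(LQ^2)$. Choose $Q_0$ and a set $\Omega$ of irrationals, of Lebesgue measure at least $\frac12$, on which this bound holds for all $Q\ge Q_0$.

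Let $W\subset\R$ have small diameter $r>0$, and let $Q$ be the largest integer with $(1-\lambda)^2\lambda^{Q-1}>r$. Then $Q$ is comparable to $\log\frac1r$. By Lemma \ref{rot}, the set $\{\rho\in\Omega:\delta(\rho)\in W\}$ lies in a single Farey interval of order $Q$. Its outer measure is therefore at most $4\psi(Q)/(LQ^2)\le C_0h_\psi(r)/L$, where $C_0$ depends only on $\lambda$ and $\psi$. If $r=0$, the set has at most one point. Summing over any sufficiently fine cover of $E_f$ gives $\Hh^\psi(E_f)\ge L/(2C_0)$. Since $L$ is arbitrary, $\Hh^\psi(E_f)=\infty$.

(iii) If $\lambda\ge0$, choose the branches so that the midpoint of each interval is fixed. If $\lambda<0$, take $c_1>1/(1-\lambda)$ and do the same on all intervals but the first. On $[0,c_1)$, put $f(x)=\lambda x+(1-\lambda)x^*$, where $0<x^*<c_1-1/(1-\lambda)$. Then $x^*$ and $x^*+1/(1-\lambda)$ are both fixed modulo $1$. All these fixed points are interior to their intervals, so they persist for small $\delta$.
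\end{proof}

\end{document}
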